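\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
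\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{saynum}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The LCS locus in positive and mixed characteristic]
{The locus of log canonical singularities in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The points at which a log canonical pair $(X,B)$ is not Kawamata log terminal
form a reduced closed subscheme $LCS(X,B)$, the union of all the lc centers.
In characteristic zero, F.~Ambro proved that $LCS(X,B)$ is seminormal
\cite{Am98}, and later that every union of lc centers is seminormal
\cite{Am03}. Such unions are even Du Bois \cite{KK10}, and both properties
extend to centers of small log discrepancy \cite{Ko14,KK22}. These results
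depend on the vanishing theorems of characteristic zero.

In characteristic $p>0$, Ambro's theorem fails for threefolds when $p=2$
\cite{CT} and when $p=3$ \cite{AP}. For every $p$ there are non-normal plt
centers in dimension $2p+2$ \cite{Be,CT}, and lc centers on fourfolds which are
not weakly normal \cite{Ko23}. The known positive results concern threefolds
with perfect residue fields. E.~Arvidsson and Q.~Posva \cite{AP} proved that
minimal lc centers are normal if $p>5$. They also proved that $LCS(X,B)$ is
seminormal if $B$ has standard coefficients and $p$ exceeds an unspecified
constant. R.~Ajit and S.~Bhutani \cite{AB} recently obtained the relevant
vanishing theorem in two cases: when $p>5$ and no lc center is a point, and when
the coefficients lie in a DCC set $I\subset[\frac12,1]\cap\bQ$ and $p$ is large
in terms of $I$. Arvidsson and Posva asked whether unions of lc centers on
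threefolds are seminormal, or even weakly normal, for all $p\ge5$.

We show that this is so, for arbitrary coefficients. Seminormality holds also in
mixed characteristic and with imperfect residue fields.

\begin{thm}\label{thm:A}
Let $X$ be a normal excellent local scheme of dimension at most three, with a
dualizing complex and with residue characteristic $p\ge5$. If $p=5$, assume that
$X$ is essentially of finite type over a field or over an excellent Dedekind
domain. Let $B$ be an effective $\bR$-divisor such that $(X,B)$ is log
canonical. Then every union of lc centers of $(X,B)$ is seminormal. In
particular, $LCS(X,B)$ is seminormal.
\end{thm}

The extra assumption for $p=5$ serves only to quote the Minimal Model Program.
The theorem applies at all points of codimension at most three of a variety of
any dimension. On the other hand, we construct in every positive characteristic
a log canonical fourfold whose minimal lc center is a cuspidal curve. This
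determines the exact range of Ambro's theorem on unions of lc centers.

\begin{thm}\label{thm:B}
For a positive integer $n$ and a prime $p$, the following are equivalent:
\begin{enumerate}
\item every finite union of lc centers is seminormal, for all $n$-dimensional
log canonical pairs over algebraically closed fields of characteristic $p$;
\item $n\le2$, or $n=3$ and $p\ge5$.
\end{enumerate}
\end{thm}

We also prove that on threefolds over a perfect field of characteristic $5$,
minimal lc centers (in particular plt centers) are normal and $\bQ$-Cartier
reduced boundaries are demi-normal. Theorem \ref{thm:A} extends to semi-log
canonical pairs as well. These points were also raised in \cite{AP}. Our
fourfold example concerns a single center. We do not decide whether the whole of
$LCS(X,B)$ is seminormal when $n\ge4$ and $p$ is large compared with $n$.

As in \cite{HW19,BK,Ar,AB}, we filter the ideal of the reduced boundary of a dlt
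model by sheaves on the exceptional surfaces. The earlier restrictions on $p$
and $B$ come from the surfaces which are log Calabi--Yau. Our starting point is
that only those with {\em nonzero reduced boundary\/} matter for seminormality.
For them we prove a vanishing theorem for all $p\ge5$. It applies to images of
trace maps. This lets us avoid the Cohen--Macaulay property of klt threefolds,
which fails in characteristic $5$ \cite{ABL}.

Section 1 contains the definitions and two local lemmas. The main technical
result, Theorem \ref{thm:van}, is proved in Section 2. We treat the LCS locus in
Section 3, and unions of lc centers and the example in Section 4. The facts on
seminormality that we use are collected in Section 5.


\section{Log pairs and trace maps}

Schemes are Noetherian and excellent, with compatibly chosen dualizing
complexes. We follow the terminology of \cite{Ko13}. Boundaries are effective,
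and divisors have rational coefficients unless stated otherwise. An {\em lc
center\/} is the center of a prime divisor, exceptional or not, of log
discrepancy zero. Direct images under finite maps are often omitted.

\begin{saynum}(Codimension two)\label{say:surf}
Let $(V,\Delta)$ be a two-dimensional local log canonical pair with closed point
$v$, and let $C$ be a component of $\dn\Delta$. The following hold in every
characteristic (\cite[2.31, 3.35--36]{Ko13}, \cite[5.1--2]{Ta}).
\begin{itemize}
\item[a)] Any union of components of $\dn\Delta$ is regular or has a node at
$v$. So it is seminormal, and its normalization induces residue field extensions
of degree at most two.
\item[b)] If $v$ is an lc center, then $\Diff_{C^\nu}(\Delta-C)$ has coefficient
$1$ at every point over $v$.
\item[c)] Otherwise $\dn\Delta=C$ is regular and this coefficient is less than
$1$. Moreover, $\Diff_C(0)=(1-\frac1r)v$ for an integer $r$ such that $r$ times
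any Weil divisor on $V$ is Cartier.
\end{itemize}
We also use the Minimal Model Program for surfaces, their dlt modifications, and
the $\bQ$-factoriality of dlt surfaces \cite{Ta}.
\end{saynum}

\begin{defn}
A boundary $\Delta=\sum(1-\frac1{m_\Gamma})\Gamma$, where $\Gamma$ runs over all
prime divisors, is {\em standard\/} if each {\em index\/} $m_\Gamma$ is a
positive integer or $\infty$. A divisor $L$ is then {\em $\Delta$-integral\/} if
$m_\Gamma\mult_\Gamma L\in\bZ$ whenever $m_\Gamma<\infty$.
\end{defn}

If $L$ is $\Delta$-integral, then $\up L-L\le\Delta$. Hence, if $B\ge0$ and
$\Delta+B$ is a boundary with $\dn{\Delta+B}=\dn\Delta$, we have
\begin{equation}\label{eq:round}
\up{L-B}=\up L.
\end{equation}

\begin{lem}\label{lem:adj}
Let $(V,\Delta)$ be a $\bQ$-factorial dlt pair with $\Delta$ standard, and let
$T$ be the normalization of a component $E$ of $\dn\Delta$. Let $L$ be
$\Delta$-integral, with $E\not\subset\Supp L$. Then
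$\Delta_T=\Diff_T(\Delta-E)$ is standard and $L|_T$ is $\Delta_T$-integral.
\end{lem}
\begin{proof}
We localize at a point of codimension two of $V$. Only case c) of \ref{say:surf}
needs an argument. The coefficient of $\Delta_T$ is
$1-\frac1r+\sum(1-\frac1{m_\Gamma})\frac{n_\Gamma}r<1$, where $\Gamma$ runs over
the components of $\Delta-E$ and the $n_\Gamma$ are positive integers. So there
is at most one $\Gamma$, and $n_\Gamma=1$. Let $m$ be its index, or $m=1$ if
there is none. Then $\Delta_T$ has index $rm$, and $rmL$ is Cartier.
\end{proof}

\begin{saynum}(Traces)\label{say:trace}
A {\em cover\/} $\rho:V'\to V$ is a finite surjective morphism of normal
integral schemes. For a divisor $L$ on $V$, the inclusion
\begin{equation}\label{eq:incl}
\cO_V(\dn{-L})\to\rho_*\cO_{V'}(\dn{-\rho^*L})
\end{equation}
is dual to the trace map
$\Tr:\rho_*\omega_{V'}(\up{\rho^*L})\to\omega_V(\up L)$. We denote the image of
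the trace by $\tau_\rho(L)$. It can only decrease when $L$ decreases or $\rho$
is replaced by a higher cover. In codimension one, \eqref{eq:incl} splits, since
its cokernel is torsion free. Therefore
$$
\tau_\rho(L)=\omega_V(\up L)\quad\text{in codimension one.}
$$
Any $\bQ$-Cartier divisor becomes Cartier on some cover.
\end{saynum}

\begin{saynum}(Residues)\label{say:res}
Let $E\subset V$ be a prime divisor with normalization $T$, and let $L$ be
$\bQ$-Cartier with $E\not\subset\Supp L$. Take a cover on which $L'=\rho^*L$ is
Cartier, and a prime divisor $E'$ over $E$, with normalization $T'$. The exact
sequence
$$
0\to\cO_V(\dn{-L}-E)\to\cO_V(\dn{-L})\to\cQ\to0
$$
maps to the corresponding sequence for $V',E',L'$. Put
$D^i={\mathcal Ext}^i(-,\omega_V^\bullet)$, normalized by
$D^0\cO_V=\omega_V$. Duality gives a commutative diagram with exact rows:
\[ \xymatrix{
\omega_{V'}(E'+L') \ar[r]^{\res}\ar[d]_{\Tr} & \omega_{E'}(L')\ar[r]\ar[d] &
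D^1\cO_{V'}(-L')\ar[d]\\
\omega_V(E+\up L)\ar[r]^{\res} & D^1\cQ\ar[r] & D^1\cO_V(\dn{-L})
} \]
We view $D^1\cQ$ as a sheaf of rational sections of $\omega_T$. The middle arrow
is generically the trace of $T'\to T$. So it maps the subsheaf
$\omega_{T'}(L')\subset\omega_{E'}(L')$ onto $\tau_{T'\to T}(L|_T)$.
\end{saynum}

The next two lemmas are forms of the adjunction for test ideals developed in
\cite{MST,BMP}. We prove the versions that we need.

\begin{lem}\label{lem:lift}
In \ref{say:res}, assume that $\dim V=3$ and that the closed points of $V$ have
positive residue characteristic. Then $\res\omega_V(E+\up L)$ contains
$\tau_\rho(L|_T)$ for some cover $\rho$ of $T$.
\end{lem}
\begin{proof}
The sheaf $\cM=\cO_V(\dn{-L})$ is $S_2$. So $D^1\cM$ is supported at finitely
many points $y$ of codimension three, where it is dual to the finite length
module $H^2_y(\cM)$. The absolute integral closure $R^+$ of $R=\cO_{V,y}$
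satisfies $H^2_y(R^+)=0$, by \cite{HH} in characteristic $p$ and by
\cite[Theorem 5.1]{Bh} in mixed characteristic. The direct limit over all covers
of the modules $\cO_{V'}(-L')_y$ is isomorphic to $R^+$. Hence
$H^2_y(\cM)\to H^2_y(\cO_{V'}(-L'))$ is zero for all these $y$ if $V'$ is high
enough. The right vertical arrow in \ref{say:res} is then zero, and the claim
follows from the diagram.
\end{proof}

\begin{lem}\label{lem:split}
Let $(V,\Delta)$ be a two-dimensional dlt pair, and let $\up L-L\le\Delta$. Then
for every cover $\rho$, the map \eqref{eq:incl} splits at each point
$y\in\dn\Delta$. In particular, $\tau_\rho(L)=\omega_V(\up L)$ along
$\dn\Delta$.
\end{lem}
\begin{proof}
Localize at $y$, and let $C$ be a component of $\dn\Delta$. It is regular. Write
$\Theta=\up L-L=\theta C+\Theta'$ with $C\not\subset\Supp\Theta'$. Take
$K_V=\dv\sigma_0$, where $\sigma_0$ has a simple pole along $C$, and put
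$M=-(K_V+C+\Theta')$. The pair $(V,C+\Theta')$ is plt, so
$\dn{\Diff_C(\Theta')}=0$. Thus
$$
\omega_V(C+\up M)=\cO_V\sigma_0,\qquad
\omega_C(\up{M|_C})=\cO_C\res\sigma_0.
$$
Passing to a higher cover, we may assume that $\rho^*M$ and $\rho^*\Theta$ are
Cartier. Apply \ref{say:res} to $C$ and $M$. The upper residue map is
surjective, because $V'$ is Cohen--Macaulay. The trace to
$\omega_C(\up{M|_C})$ is surjective by \ref{say:trace}. So there is a section
$\sigma$ of $\omega_{V'}(C'+\rho^*M)$ such that $\Tr\sigma$ is a unit times
$\sigma_0$.

The divisor $\rho^*((1-\theta)C)$ is integral and $\theta<1$, so it is at least
$C'$. Therefore $C'+\rho^*(M+\Theta)\le-\rho^*K_V$. It follows that
$u\mapsto\Tr(u\sigma)/\Tr\sigma$ maps $\rho_*\cO_{V'}(\rho^*\Theta)$ to $\cO_V$,
and it sends $1$ to $1$. Twisting by $-\up L$ and taking reflexive hulls gives
the splitting.
\end{proof}


\section{Vanishing on log Calabi--Yau surfaces}

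Up to Proposition \ref{prop:surf}, varieties are integral, normal and projective
over a finitely generated field of characteristic $p\ge5$. In particular, the
Frobenius morphism $F$ is a cover. The following definition goes back to
H.~Tango's work on curves \cite{Tg}.

\begin{defn}
Let $L$ be a divisor on a variety with function field $K$. We denote by $\cB(L)$
the set of classes in the additive group $K/K^p$ which have, for each prime
divisor $\Gamma$, a representative $f_\Gamma$ with
$\ord_\Gamma f_\Gamma\ge p\mult_\Gamma L$.
\end{defn}

The set $\cB(L)$ depends only on $\up{pL}$, and it decreases when $L$ increases.
Also, $\cB(L)\subseteq\cB(\theta_*L)$ for a birational morphism $\theta$.

\begin{lem}\label{lem:curve}
Let $\Delta$ be a standard boundary on a curve $C$ with $\deg(K_C+\Delta)\le0$,
and let $L$ be $\Delta$-integral. If $\cB(L)\ne0$, then
$\deg(K_C+\Delta+L)\le0$.
\end{lem}
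\begin{proof}
We may assume that $\deg L>0$ and that the ground field is $k=H^0(C,\cO_C)$. A
regular curve of arithmetic genus at most one is smooth over $k$ when $p\ge5$
\cite[1.1, 1.8]{PW}. The divisor $D=\Supp\Delta$ has degree at most $4<p$, so it
is \'etale over $k$. We get an exact sequence
$$
0\to\Omega_{k/\bF_p}\otimes_k\cO_C\to\Omega_{C/\bF_p}(\log D)\to
\omega_C(D)\to0.
$$
Let $f$ represent a nonzero class in $\cB(L)$. The absolute differential $df$ is
nonzero and depends only on the class. Outside $D$, the coefficients of $pL$ are
multiples of $p$. Hence $df$ is a global section of
$\Omega_{C/\bF_p}(\log D)\otimes\cO_C(\dn{-pL})$. Since $\deg L>0$, it does not
come from the trivial subbundle. So it gives a nonzero rational section $\eta$
of $\omega_C$.

Consider a point of index $m$ at which $L$ has coefficient $\lambda$. There we
have $\ord\eta\ge\up{p\lambda}-1$, and $\ord\eta\ge p\lambda$ if
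$\lambda\in\bZ$. If $m$ is finite and prime to $p$, this gives
$\ord\eta\ge p\lambda-1+\frac1m$. Let $\Delta^\sharp$ be obtained from $\Delta$
by raising to $1$ the coefficients whose index is divisible by $p$. Then
$\dv\eta\ge pL-\Delta^\sharp$, so
$$
0<p\deg L\le\deg(K_C+\Delta^\sharp).
$$
Thus $\Delta^\sharp\ne\Delta$, the genus is zero, and $D$ has at least three
geometric points. Since $\deg\Delta\le2$, their indices form one of the lists
$$
(2,2,m),\quad (2,3,m)\text{ with }m\le6,\quad(2,4,4),\quad(3,3,3),\quad
(2,2,2,2).
$$
The first list has $\deg(K_C+\Delta^\sharp)\le0$. Some finite index is divisible
by $p\ge5$, so the only possibility is $(2,3,5)$ with $p=5$. In this case
$5\deg L\le\frac16$ and $\deg(K_C+\Delta)=-\frac1{30}$, which gives the claim.
\end{proof}

To pass to surfaces we reduce to a Mori fiber space, as is done for
Bogomolov--Sommese vanishing in \cite{Ka}.

\begin{prop}\label{prop:surf}
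Let $(T,\Delta+B)$ be a $\bQ$-factorial log canonical surface with
$K_T+\Delta+B\equiv0$, where $B\ge0$, $\Delta$ is standard and
$\dn\Delta\ne0$. If $L$ is $\Delta$-integral and $K_T+\Delta+L$ is big, then
$\cB(L)=0$.
\end{prop}
\begin{proof}
Suppose that $f$ represents a nonzero class in $\cB(L)$. Put $C=\dn\Delta$, and
run the Minimal Model Program for $K_T+\Delta+B-C\equiv-C$. It ends with a Mori
fiber space on which the image of $C$ is relatively ample. All the assumptions
pass to this surface, so we may assume that it is $T$. If the base is a curve,
Lemma \ref{lem:curve} on the generic fiber contradicts the bigness of
$K_T+\Delta+L$. So $T$ has Picard number one, $C$ is ample, and
$-(K_T+\Delta)\equiv B$ is nef.

Let $\pi:(T_1,\Delta_1)\to(T,\Delta)$ be a dlt modification. For each component
$\Sigma$ of $\dn{\Delta_1}$, put
$$
a_\Sigma=\max\{\ord_\Sigma(f+h^p);\ h\in K\}.
$$
This is finite, because $\cO/\cO^p$ is a finite free $\cO^p$-module for the
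valuation ring $\cO$ of $\Sigma$. Let $L_1$ be the divisor on $T_1$ with
coefficient $a_\Sigma/p$ along each such $\Sigma$, and with the coefficients of
$L$ elsewhere. Then $L_1$ is $\Delta_1$-integral, $\pi_*L_1\ge L$, and
$f\in\cB(L_1)$. We claim that
\begin{equation}\label{eq:key}
(K_{T_1}+\Delta_1+L_1)\cdot\Sigma\le0\quad\text{for all }
\Sigma\subseteq\dn{\Delta_1}.
\end{equation}
The divisor $\pi^*C$ is effective and supported on $\dn{\Delta_1}$. So
\eqref{eq:key} implies $(K_T+\Delta+L)\cdot C\le0$, which is the desired
contradiction.

Fix $\Sigma$ and write $a=a_\Sigma$. For a closed point $y\in\Sigma$, Lemma
\ref{lem:split} gives a splitting $\phi$ of
$\cO(\dn{-L_1})\to F_*\cO(\dn{-pL_1})$ at $y$. Generically, $\phi$ is an additive
map $K\to K$ with $\phi(h^p)=h$. So $f_y=f-\phi(f)^p$ is unchanged if $f$ is
replaced by another representative of its class. Computing $f_y$ from
$f_\Gamma$, for each $\Gamma$ through $y$, we find that
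$$
\dv f_y\ge pL_1\quad\text{near }y.
$$
By maximality, $\ord_\Sigma f_y=a$. Choose $t\in K$ with $\ord_\Sigma t=1$, and
put
$$
u_y=(t^{-a}f_y)|_\Sigma\ne0,\qquad
L_\Sigma=\bigl(L_1-\tfrac ap\dv t\bigr)|_\Sigma.
$$
Then $\ord_yu_y\ge p\mult_yL_\Sigma$ and $\deg L_\Sigma=L_1\cdot\Sigma$. Any two
of the $f_y$ differ by a $p$-th power of order at least $a$ along $\Sigma$.

Assume first that $p\nmid a$. Then this order is larger than $a$, so $u_y$ is a
function $u$ independent of $y$. From $\dv u\ge pL_\Sigma$ we get
$L_1\cdot\Sigma\le0$. As $-(K_{T_1}+\Delta_1)$ is nef, \eqref{eq:key} follows.

Assume now that $p\mid a$. Then the $u_y$ define a single class in
$K(\Sigma)/K(\Sigma)^p$. This class is nonzero, since otherwise subtracting a
$p$-th power from $f_y$ would raise its order above $a$. Thus
$\cB(L_\Sigma)\ne0$. By Lemma \ref{lem:adj}, we may apply Lemma \ref{lem:curve}
to $\Sigma$, $\Diff_\Sigma(\Delta_1-\Sigma)$ and $L_\Sigma$. This gives
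\eqref{eq:key}.
\end{proof}

\begin{thm}\label{thm:van}
Let $(T,\Delta+B)$ be a projective dlt surface over any field of characteristic
$p\ge5$, where $B\ge0$, $\Delta$ is standard, and
$$
K_T+\Delta+B\equiv0,\qquad\dn{\Delta+B}=\dn\Delta\ne0.
$$
Let $L$ be a $\Delta$-integral divisor such that $A=K_T+\Delta+L$ is nef and
big. Then $H^1(T,\tau_\rho(L))=0$ for every cover $\rho$ of $T$.
\end{thm}
\begin{proof}
The data, together with a log resolution, descend to a finitely generated
subfield. The assumptions descend as well. By flat base change, we may assume
that the ground field is finitely generated.

We first construct an ample divisor $Q\le L$ such that
\begin{equation}\label{eq:Q}
\up Q=\up L,\qquad\cB(p^iQ)=0\quad\text{for all }i\ge0.
\end{equation}
Let $L=P+N$ be the Zariski decomposition of the big divisor $L\equiv A+B$. Since
$L-B$ is nef, we have $N\le B$. So $\up P=\up L$ by \eqref{eq:round}. For small
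$\delta>0$ the pair $(T,\Delta+B+\delta N)$ is dlt, and its log divisor is
numerically $\delta N$. The support of $N$ is negative definite, so the Minimal
Model Program $\theta:T\to T'$ of this pair contracts exactly the components of
$N$. We denote direct images by a prime. Then $P'=L'$, and $(T',\Delta'+B')$
satisfies the assumptions of Proposition \ref{prop:surf}. The divisor
$$
K_{T'}+\Delta'+p^iL'\equiv p^iA'+(p^i-1)B'
$$
is big. Hence $\cB(p^iP)\subseteq\cB(p^iL')=0$ for all $i\ge0$.

Choose $Z\ge0$ such that $P-\epsilon Z$ is ample for $0<\epsilon\le1$. The
divisor $M_i=p^iL'-\up{p^iZ'}$ is $\Delta'$-integral. As $L'-Z'$ is big, there is
an $i_0$ such that $K_{T'}+\Delta'+M_i$ is big for $i\ge i_0$. For these $i$ and
all $0<\epsilon\le1$, we get $\cB(p^i(P-\epsilon Z))\subseteq\cB(M_i)=0$. Now
take $Q=P-\epsilon Z$, with $\epsilon$ rational and so small that
$\up{p^iQ}=\up{p^iP}$ for $0\le i\le i_0$. Then \eqref{eq:Q} holds.

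Let $q=p^e$. Up to twists by Cartier multiples of $Q$, there are only finitely
many sheaves $\tau_\rho(qQ)$. By Serre vanishing, we can fix $e$ with
$H^1(T,\tau_\rho(qQ))=0$. The cover $\rho_e=\rho\circ F^e=F^e\circ\rho$ gives an
exact sequence
$$
0\to\cK\to F^e_*\tau_\rho(qQ)\to\tau_{\rho_e}(Q)\to0.
$$
We claim that $H^2(T,\cK)=0$, that is, $\operatorname{Hom}(\cK,\omega_T)=0$. By
\ref{say:trace}, the sheaf ${\mathcal Hom}(\cK,\omega_T)$ agrees in codimension
one with $F^e_*\cO_T(\dn{-qQ})/\cO_T(\dn{-Q})$. So a nonzero homomorphism gives
a nonzero class in $K/K^q$ which has, for each $\Gamma$, a representative of
order at least $q\mult_\Gamma Q$. Write one representative as $u^{p^j}$, with
$u\notin K^p$ and $j<e$. The others are $(u+h^{p^{e-j}})^{p^j}$ with $h\in K$.
Therefore $u$ gives a nonzero class in $\cB(p^{e-j-1}Q)$, contradicting
\eqref{eq:Q}.

It follows that $H^1(T,\tau_{\rho_e}(Q))=0$. Since $Q\le L$ and $\up Q=\up L$,
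the sheaf $\tau_{\rho_e}(Q)$ is a subsheaf of finite colength in $\tau_\rho(L)$.
This proves the theorem.
\end{proof}

The relative case is easier, and holds in every characteristic.

\begin{lem}\label{lem:rel}
Let $T$ be a normal two-dimensional integral scheme, projective and surjective
over a one-dimensional local scheme. Let $P\le L$ be divisors with
$\up P=\up L$, where $P$ is $\bQ$-Cartier, relatively nef and relatively big.
Then $H^1(T,\tau_\rho(L))=0$ for every cover $\rho:T'\to T$.
\end{lem}
\begin{proof}
By \ref{say:trace}, we may pass to a higher cover and assume that $\rho^*P$ is
Cartier. Let $\mu:T''\to T$ be the composition of $\rho$ with a resolution of
$T'$. Kawamata--Viehweg vanishing holds for surfaces over a base of positive
dimension \cite[Theorem 3.3]{Ta}, so $H^1(T'',\omega_{T''}(\mu^*P))=0$. Hence
$H^1(T,\mu_*\omega_{T''}(\mu^*P))=0$. The trace maps this sheaf onto a subsheaf
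of finite colength in $\tau_\rho(L)$. We conclude because $H^2$ vanishes for all
coherent sheaves on $T$.
\end{proof}


\section{The locus of log canonical singularities}

In this section $(X,B)$ is as in Theorem \ref{thm:A}, with closed point $x$ and
maximal ideal $\fm$. By \ref{say:surf}.a), we may assume that $\dim X=3$.
Positivity of divisors is meant over $X$.

\begin{saynum}(Resolutions and minimal models)\label{say:mmp}
We use the following results.
\begin{itemize}
\item[a)] There is a projective log resolution $\mu:\tilde Y\to X$ of $(X,B)$
and $\fm$, with an effective exceptional divisor $\tilde G$ such that
$-\tilde G$ is ample (\cite{KW}, \cite[2.14]{BMP}). Further blow-ups of strata
preserve this property.
\item[b)] A sufficiently high multiple of an ample divisor on $\tilde Y$ is
linearly equivalent to a regular divisor transversal to a given simple normal
crossings divisor \cite[2.17]{BMP}.
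\item[c)] For a simple normal crossings boundary on $\tilde Y$, the Minimal
Model Program over $X$ with scaling of an ample divisor can be run, and it ends
with a $\bQ$-factorial dlt minimal model.
\end{itemize}
For $p>5$, c) is proved in \cite[Section 9]{BMP}. For $p=5$ it is
\cite[Theorem 1.2]{HW5} for threefolds over a perfect field, and
\cite[Theorem 1.3]{XX} for threefolds over an excellent Dedekind scheme, of
mixed or equal characteristic.

Our case reduces to the latter. Adjoin to the base lifts of a transcendence
basis of $k(x)$, and localize. If $X$ then lies over a field, map it to the
affine line by a nonzero element of $\fm$. In this way $x$ becomes a closed
point of a threefold over an excellent discrete valuation ring, and $\mu$
extends over a neighborhood of $x$.

We may also assume that $B$ is rational. Indeed, consider the divisors $B'$
supported on $\Supp B$ such that $K_X+B'$ is $\bR$-Cartier and the lc places of
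$(X,B)$ on $\tilde Y$ have log discrepancy zero for $(X,B')$. They form an affine
space defined over $\bQ$. Its rational points near $B$ give log canonical pairs
with the same lc centers.
\end{saynum}

\begin{lem}\label{lem:model}
Assume that $(X,B)$ is not plt. Then there is a projective crepant birational
morphism $g:(Y,S+B_Y)\to(X,B)$ from a $\bQ$-factorial dlt pair, where
$S=\dn{S+B_Y}$ contains every exceptional divisor, and there is an effective
exceptional divisor $G$, such that
\begin{enumerate}
\item $-G$ is nef and $g^{-1}(x)\subseteq\Supp G$;
\item $-G$ is big on each exceptional divisor, and positive on each contracted
curve which is an lc center.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\tilde Y$ so that it carries an exceptional lc place. Let $\tilde\Delta$
be the sum of $\mu_*^{-1}B$ and all the exceptional prime divisors $E_i$. Then
$K_{\tilde Y}+\tilde\Delta\equiv\sum a_iE_i$, where $a_i\ge0$ are the log
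discrepancies. Run the program for this divisor with scaling of $-\tilde G$. By
the negativity lemma, it contracts exactly the $E_i$ with $a_i>0$. So the output
$Y$ is crepant over $X$, and the image $G$ of $\tilde G$ is nonzero.

For the last scaling number $\lambda>0$, the divisor
$K_Y+S+B_Y-\lambda G\equiv-\lambda G$ is nef. (If there are no steps, $-G$ is
ample.) Now (1) follows from \cite[3.39]{KM}. The map
$Y\dashrightarrow\tilde Y$ is an isomorphism at the generic point of each lc
center of $Y$ \cite[3.38]{KM}. Hence the sections of a very ample multiple of
$-\tilde G$ map that center birationally onto its image. This gives (2).
\end{proof}

\begin{thm}\label{thm:ses}
In the setting of Lemma \ref{lem:model}, assume that $LCS(X,B)\ne\{x\}$. Then
$H^1(Y,\cO_Y(-S))=0$. In particular, $H^0(X,\cO_X)\to H^0(S,\cO_S)$ is
surjective.
\end{thm}
\begin{proof}
For $t\ge0$ put $D_t=-S-\dn{tG}$, and let $\cI=\cO_Y(-S)$. It is enough to show
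that $H^1(Y,\cI/\cO_Y(D_t))=0$ for all $t$. Indeed, $g^{-1}(x)\subseteq\Supp G$,
so for each $n$ we have $\cO_Y(D_t)\subseteq\fm^n\cI$ when $t$ is large. Then all
the maps $H^1(Y,\cI)\to H^1(Y,\cI/\fm^n\cI)$ are zero, and the theorem on formal
functions gives $H^1(Y,\cI)=0$.

The divisor $D_t$ jumps at a discrete set of positive rational numbers. Fix such
a $t$, and let $E_1,\dots,E_s$ be the components of $G$ along which $tG$ has
integer coefficient. Just before $t$, the divisor is $D_t+E_1+\dots+E_s$. Fix
$j$, and put $E=E_j$ and $E''=E_1+\dots+E_{j-1}$. It suffices to prove that
$H^1(Y,\cF)=0$, where
$$
\cF=\cO_Y(D_t+E''+E)/\cO_Y(D_t+E'').
$$
For a small rational $\epsilon>0$, let
$$
L=-(K_Y+S)-tG+\epsilon E''.
$$
Since $\mult_E(tG)$ is an integer, we can choose $K_Y$ so that
$E\not\subset\Supp L$. We have $K_Y+\up L=D_t+E''$, hence
$\cF\simeq\res\omega_Y(E+\up L)$.

Let $T$ be the normalization of $E$, and put $\Delta_T=\Diff_T(S-E)$,
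$B_T=B_Y|_T$ and $L_T=L|_T$. By adjunction, $(T,\Delta_T+B_T)$ is dlt and
$K_T+\Delta_T+B_T\equiv0$. Moreover,
$\dn{\Delta_T+B_T}=\dn{\Delta_T}=(S-E)|_T$. By Lemma \ref{lem:adj}, $\Delta_T$
is standard and $L_T$ is $\Delta_T$-integral. The components of $E\cap E''$ are
lc centers, so Lemma \ref{lem:model} shows that
$$
A=K_T+\Delta_T+L_T\equiv(-tG+\epsilon E'')|_T
$$
is nef and big for small $\epsilon$.

We claim that, for some cover $\rho$ of $T$,
$$
\tau_\rho(L_T)\subseteq\cF\subseteq\omega_T(\up{L_T}).
$$
The first inclusion is Lemma \ref{lem:lift}. For the second, note that
$\Theta=\up L-L$ is supported on $S-E$ and has coefficients less than $1$. So
$\dn{\Diff_T(\Theta)}=0$. A local section $\sigma$ of $\omega_Y(E+\up L)$ with
nonzero residue satisfies $\dv(\res\sigma)+L_T+\Diff_T(\Theta)\ge0$. Hence
$\dv(\res\sigma)+\up{L_T}\ge0$, as claimed.

Thus $\cF/\tau_\rho(L_T)$ has finite length, and it remains to show that
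$H^1(T,\tau_\rho(L_T))=0$. If $g(E)$ is a curve, this follows from
\eqref{eq:round} and Lemma \ref{lem:rel}, with $P=L_T-B_T\equiv A$. If
$g(E)=\{x\}$, it follows from Theorem \ref{thm:van}, provided that
$\dn{\Delta_T}\ne0$.

Suppose then that $g(E)=\{x\}$ and $\dn{\Delta_T}=0$. Then $E$ is disjoint from
$S-E$. The fiber $g^{-1}(x)$ is connected and lies in $S$, so it equals $E$.
Every component of $S$ meets this fiber, so $S=E$. This gives
$LCS(X,B)=g(S)=\{x\}$, which was excluded.
\end{proof}

From now on we use the description of seminormality by {\em sn-functions\/}
recalled in \ref{say:sn}.

\begin{lem}\label{lem:double}
In the setting of Lemma \ref{lem:model}, $S$ is seminormal at each closed point
$y$ which lies on at least two of its components.
\end{lem}
\begin{proof}
Localize at $y$, and let $S_1,\dots,S_r$ be the components. Let $T$ be the
normalization of $S_j$, and put $S''=S_1+\dots+S_{j-1}$ and
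$\Delta_T=\Diff_T(S-S_j)$. All the points of $T$ over $y$ lie on
$\dn{\Delta_T}=(S-S_j)|_T$. Take $L=-(K_Y+S_j+S'')$, with
$\mult_{S_j}K_Y=-1$. Then $\up{L|_T}-L|_T=\Diff_T(0)\le\Delta_T$. By Lemmas
\ref{lem:lift} and \ref{lem:split}, the residue map
$\omega_Y(S_j+L)\to\omega_T(\up{L|_T})$ is surjective. This map is the
restriction
$$
\cO_Y(-S'')\to\cO_T(-S''|_T),
$$
and $S''|_T$ is reduced. So an sn-function on $S$ which vanishes on $S''$ can be
made to vanish on $S''+S_j$ by subtracting an element of $\cO_Y$. Induction on
$j$ shows that every sn-function on $S$ is regular.
\end{proof}

\begin{thm}\label{thm:lcs}
$LCS(X,B)$ is seminormal.
\end{thm}
\begin{proof}
We may assume that $LCS(X,B)$ has positive dimension.

{\em Step 1.} Suppose that $(X,B)$ is not plt, and let $g$ be as in Lemma
\ref{lem:model}. Let $h$ be an sn-function on $LCS(X,B)$. After subtracting an
element of $\cO_X$, we have $h(x)=0$. By Theorem \ref{thm:ses}, it suffices to
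show that the sn-function $g^*h$ on $S$ is regular at each closed point $y$.
Such a point lies over $x$, hence on an exceptional divisor $E$.

If $y$ lies on another component of $S$, we use Lemma \ref{lem:double}. If it
does not and $g(E)=\{x\}$, then $g^*h=0$ near $y$. This proves the theorem when
$x$ is the only lc center of codimension at least two.

{\em Step 2.} Suppose that $(X,B)$ is plt. On $\tilde Y$, write
$\fm\cO_{\tilde Y}=\cO_{\tilde Y}(-H)$. For a rational $\delta>0$ put
$H_\delta=H+\delta\tilde G$, so that $-H_\delta$ is ample. Let
$$
c=\min_i\frac{a_i}{\mult_{E_i}H_\delta},
$$
where $E_i$ are the exceptional divisors and $a_i>0$ their log discrepancies.
For small $\delta$, the minimum is attained only by divisors over $x$. By
\ref{say:mmp}.b), there are an integer $m>c$ and $u\in\cO_X$ with
$\mu^*\dv u=mH_\delta+M$, where $M$ is regular and transversal to the
exceptional divisors and to $\mu_*^{-1}B$. Then $(X,B+\frac cm\dv u)$ is log
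canonical, and its lc centers are $x$ and the components of $\dn B$. Its LCS
locus is that of $(X,B)$, and it is seminormal by Step 1.

{\em Step 3.} Return to Step 1 in general. If $y$ lies on only one component of
$S$, then $(Y,S+B_Y)$ is plt at $y$. Step 2 applies to $\Spec\cO_{Y,y}$ and shows
that $S$ is seminormal at $y$. So $g^*h$ is regular at every closed point.
\end{proof}


\section{Unions of lc centers}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\dim X=3$. Let $W$ be a union of lc centers, and let $h$ be
an sn-function on $W$ with $h(x)=0$. By Theorem \ref{thm:lcs}, it suffices to
extend $h$ to an sn-function on $LCS(X,B)$. Let $\Gamma$ be the union of $x$ and
the one-dimensional lc centers. A component of $\Gamma$ not contained in $W$
meets $W$ only at $x$. So we can extend $h$ by zero to $W\cup\Gamma$.

Let $D\not\subseteq W$ be a component of $\dn B$, with normalization
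$\nu:\bar D\to D$. The pair $(\bar D,\Diff_{\bar D}(B-D))$ is log canonical. By
\ref{say:surf}.b), the reduced preimage $\Gamma_D$ of $\Gamma$ consists of
components of its reduced boundary and of isolated points. So $\Gamma_D$ is
seminormal by \ref{say:surf}.a). Therefore $\nu^*h$ is regular on $\Gamma_D$, and
it extends to a regular function $h_D$ on the affine scheme $\bar D$.

By \ref{say:surf}.c), $D\setminus\Gamma$ is regular and meets no other lc center.
Hence $h$ and the functions $h_D$ together define an sn-function on $LCS(X,B)$.
\end{proof}

\begin{cor}
Theorem \ref{thm:A} holds also when $X$ is demi-normal and $(X,B)$ is semi-log
canonical, the lc centers being the images of those of the normalization.
\end{cor}
\begin{proof}
Let $\pi:(\bar X,\bar B)\to(X,B)$ be the normalization, with the conductor $C$
included in $\bar B$. Since $2$ is invertible, the normalization $\bar C$ of $C$
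has an involution $\iota$ over $X$ which preserves the different. A regular
function on $\bar X$ descends to $X$ if its pullback to $\bar C$ is
$\iota$-invariant \cite[Section 5.1]{Ko13}.

Let $\Gamma\subset\bar X$ be the union of the closed points and the
one-dimensional lc centers. Given $W$ and $h$ as above, extend $h$ by zero to
$W\cup\pi(\Gamma)$ and pull it back to $\bar X$. Construct the functions $h_D$ as
before, taking the pullback of $h$ when $\pi(D)\subseteq W\cup\pi(\Gamma)$. By
\ref{say:surf}, the preimage of $\Gamma$ in $\bar C$ is $\iota$-stable. The
function on it is invariant, since it comes from $X$. So we may average the $h_D$
on $\bar C$ under $\iota$. By Theorem \ref{thm:lcs}, the resulting sn-function
extends to a regular function on $\bar X$. This function descends to $X$ and
restricts to $h$ on $W$.
\end{proof}

For $p>5$, part (2) of the next corollary is proved in \cite{AP}. Part (3) is
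proved for $p>5$ in \cite{ABP,AP} when the Cartier index of $D$ is prime to $p$.

\begin{cor}
Let $(X,B)$ be as in Theorem \ref{thm:A}, with $\dim X=3$ and $k(x)$ perfect.
\begin{enumerate}
\item If $X$ has characteristic $p$, every union of lc centers is weakly normal.
\item Every minimal lc center is normal.
\item Every reduced $\bQ$-Cartier divisor $D\le\dn B$ is demi-normal.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By \ref{say:surf}.a), the normalization of such a union induces separable
residue field extensions. Now apply Lemma \ref{lem:sn}.(1).

(2) Let $W\ne\{x\}$ be a minimal center. By \ref{say:surf}.c), it is regular
outside $x$. By Lemma \ref{lem:sn}.(2), it suffices to show that $W$ is
geometrically unibranch. If it is not, then after an \'etale base change there
are two lc centers $W_1,W_2$ with $W_1\cap W_2=\{x\}$, while $x$ is not an lc
center. We exclude this by the argument of \cite{Ko14}.

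Choose $\tilde Y$ carrying lc places $S_1,S_2$ with centers $W_1,W_2$. With
$\tilde\Delta$ as in the proof of Lemma \ref{lem:model}, run the program for
$$
K_{\tilde Y}+\tilde\Delta-S_1-S_2\equiv\sum a_iE_i-S_1-S_2.
$$
By the negativity lemma, all the $E_i$ with $a_i>0$ are contracted. So the output
$Y$, with the image of $\tilde\Delta$, is crepant over $(X,B)$. Neither $S_j$ is
contracted. Otherwise the output pair of the program would be crepant over the
generic point of $W_j$, and the log discrepancy of $S_j$ would have dropped from
$1$ to $0$.

Now $-S_1-S_2$ is nef on $Y$, so $S_1\cup S_2$ contains the connected fiber over
$x$. Hence $S_1$ and $S_2$ meet. As $Y$ is $\bQ$-factorial, they meet along a
curve. This curve lies over $x$, and it is an lc center by \ref{say:surf}.c).
Thus $x$ is an lc center, a contradiction.

(3) By \ref{say:surf}.a), we only have to show that $D$ is $S_2$. The strict
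henselization of $X$ is normal and excellent of dimension three, and $D$ is set
theoretically defined by one equation. So the punctured spectrum of the strict
henselization of $D$ is connected \cite[XIII.2.1]{SGA}. Therefore the finite
morphism $\Spec H^0(D\setminus\{x\},\cO_D)\to D$ has a single geometric point
over $x$. It is an isomorphism by Lemma \ref{lem:sn}.(2).
\end{proof}

We turn to dimension four. Cones over elliptic fibrations with wild fibers were
used for related counterexamples in \cite{Ko23,ABP}. Here we arrange that the
wild fibers lie over a cuspidal curve, while their union is smooth.

\begin{exmp}\label{ex:four}
Let $k$ be algebraically closed of any characteristic $p>0$. Put
$Z=\Spec k[u,v]$ and $a=v^p-u^{p+1}$. The curve
$$
\Gamma=(a=0)\simeq\Spec k[w^p,w^{p+1}]
$$
is not seminormal. We construct a log canonical fourfold which has $\Gamma$ as
its minimal lc center.

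Consider the surface
$$
Z'=\bigl(w^p-a^{2(p-1)}w-u=0\bigr)\subset Z\times\bA^1.
$$
It is \'etale over $Z\setminus\Gamma$, and along $a=0$ the differential of its
equation is $-du$. So $Z'$ is smooth, and $K_{Z'}\sim0$. It is connected, being
finite and flat over $Z$ with a single point over each point of $\Gamma$. The
group $\bZ/p$ acts on $Z'$ by $w\mapsto w+a^2$, with quotient $Z$. The reduced
preimage of $\Gamma$ is the smooth invariant curve
$C=(u=w^p,\ v=w^{p+1})$.

Let $\bZ/p$ act by nontrivial translations on an ordinary elliptic curve $E$.
The diagonal action on $E\times Z'$ is free. Hence
$$
V=(E\times Z')/(\bZ/p)\supset S_V=(E\times C)/(\bZ/p)
$$
are a smooth threefold and a smooth prime divisor. We have $K_V\sim_\bQ0$. Also
$S_V\sim_\bQ0$, since $S_V$ is the support of $\dv a$. The morphism $V\to Z$ is
projective, $H^0(V,\cO_V)=k[u,v]$, and $S_V$ maps onto $\Gamma$.

For an ample line bundle $\cM$ on $V$, let
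$$
g:Y=\Spec_V\bigoplus_{n\ge0}\cM^n\to X=\Spec\bigoplus_{n\ge0}H^0(V,\cM^n).
$$
This is a proper birational morphism of normal fourfolds. It contracts the zero
section $V_0\simeq V$ onto the closed subvariety $Z\subset X$, and it is an
isomorphism elsewhere. Let $S_Y\subset Y$ be the preimage of $S_V$, and put
$B=g(S_Y)$. The divisor $V_0+S_Y$ has simple normal crossings, and
$K_Y+V_0+S_Y\sim_\bQ0$. So $K_X+B\sim_\bQ0$ and
$$
K_Y+V_0+S_Y=g^*(K_X+B).
$$
Thus $(X,B)$ is log canonical, and its lc centers are $B$, $Z$ and
$g(V_0\cap S_Y)=\Gamma$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \ref{say:surf}.a) and Theorem \ref{thm:A}, (2) implies (1). For $n\ge4$, the
product of Example \ref{ex:four} with $\bA^{n-4}$ violates (1). For $n=p=3$,
there is a log canonical pair $(X,E)$ whose reduced boundary $E$ is not
seminormal \cite{AP}.

For $n=3$ and $p=2$, there is a $\bQ$-factorial plt pair $(X,E)$ with $E$ prime
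and not normal \cite[Theorem 1.1]{CT}. The normalization of $E$ is a universal
homeomorphism \cite[Theorem 1.2]{HWlow}. By \ref{say:surf}.c), it is an
isomorphism outside a finite set. So $E$ is not seminormal, by Lemma
\ref{lem:sn}.(2).
\end{proof}

\begin{rem}
In the last two examples, $E$ is the whole LCS locus. So for threefolds the bound
$p\ge5$ is also optimal for the original statement of \cite{Am98}.
\end{rem}


\section{Appendix on seminormal schemes}

\begin{saynum}\label{say:sn}
Let $W$ be a reduced excellent scheme, with normalization $\nu:\bar W\to W$. An
{\em sn-function\/} on $W$ is a family $h(w)\in k(w)$, $w\in W$, for which there
is a regular function $\bar h$ on $\bar W$ with $\bar h(\bar w)=h(\nu(\bar w))$
for all $\bar w\in\bar W$. These are the regular functions on the
seminormalization of $W$ \cite{Tr}. Thus an affine $W$ is seminormal if and only
if each sn-function is regular. Seminormalization commutes with localization and
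is functorial \cite[I.7.2.3]{Ko96}. So sn-functions pull back to sn-functions.
\end{saynum}

\begin{lem}\label{lem:sn}
Let $W$ be seminormal.
\begin{enumerate}
\item If $W$ has characteristic $p$ and $\nu$ induces separable residue field
extensions, then $W$ is weakly normal.
\item Let $W'\to W$ be a finite morphism from a reduced scheme, which is an
isomorphism outside a closed point $x$. If $k(x)$ is perfect and there is a single
geometric point over $x$, then $W'\to W$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $h$ be a local section of $\nu_*\cO_{\bar W}$ with $h^p\in\cO_W$. Each
value $h(\bar w)$ is both separable and purely inseparable over $k(w)$, where
$w=\nu(\bar w)$. So it lies in $k(w)$, and it is the unique $p$-th root of
$h^p(w)$. Hence $h$ is an sn-function, and it is regular.

(2) The morphism is finite and bijective, and it induces isomorphisms of all
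residue fields. Since $W$ is seminormal, it is an isomorphism.
\end{proof}


\begin{thebibliography}{HW22b}

\bibitem[AB]{AB} R. Ajit and S. Bhutani, {\em Kov\'acs vanishing for excellent
log canonical threefolds}, arXiv:2611.33321.

\bibitem[Am98]{Am98} F. Ambro, {\em The locus of log canonical singularities},
arXiv preprint, June 1998.

\bibitem[Am03]{Am03} F. Ambro, {\em Quasi-log varieties}, Proc. Steklov Inst.
Math. {\bf 240} (2003).

\bibitem[Ar]{Ar} E. Arvidsson, {\em On a vanishing theorem for birational
morphisms of threefolds in positive and mixed characteristics},
arXiv:2302.04420.

\bibitem[ABL]{ABL} E. Arvidsson, F. Bernasconi and J. Lacini, {\em On the
Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive
characteristic}, Compos. Math. {\bf 158} (2022).

\bibitem[ABP]{ABP} E. Arvidsson, F. Bernasconi and Zs. Patakfalvi, {\em On the
properness of the moduli space of stable surfaces over $\bZ[1/30]$},
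arXiv:2302.05651.

\bibitem[AP]{AP} E. Arvidsson and Q. Posva, {\em Normality of minimal log
canonical centers of threefolds in mixed and positive characteristic},
arXiv:2302.07329.

\bibitem[Be]{Be} F. Bernasconi, {\em Non-normal purely log terminal centres in
characteristic $p\ge3$}, arXiv:1802.04896.

\bibitem[BK]{BK} F. Bernasconi and J. Koll\'ar, {\em Vanishing theorems for
threefolds in characteristic $p>5$}, arXiv:2012.08343.

\bibitem[Bh]{Bh} B. Bhatt, {\em Cohen--Macaulayness of absolute integral
closures}, arXiv:2008.08070.

\bibitem[BMP+]{BMP} B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker,
J. Waldron and J. Witaszek, {\em Globally $+$-regular varieties and the minimal
model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES
{\bf 138} (2023).

\bibitem[CT]{CT} P. Cascini and H. Tanaka, {\em Purely log terminal threefolds
with non-normal centres in characteristic two}, arXiv:1607.08590.

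\bibitem[HH]{HH} M. Hochster and C. Huneke, {\em Infinite integral extensions and
big Cohen--Macaulay algebras}, Ann. of Math. {\bf 135} (1992).

\bibitem[HW19]{HW19} C. Hacon and J. Witaszek, {\em On the rationality of
Kawamata log terminal singularities in positive characteristic},
arXiv:1706.03204.

\bibitem[HW22a]{HWlow} C. Hacon and J. Witaszek, {\em On the relative Minimal
Model Program for threefolds in low characteristics}, arXiv:1909.12872.

\bibitem[HW22b]{HW5} C. Hacon and J. Witaszek, {\em The Minimal Model Program for
threefolds in characteristic five}, arXiv:1911.12895.

\bibitem[Ka]{Ka} T. Kawakami, {\em Bogomolov--Sommese vanishing and liftability
for surface pairs in positive characteristic}, Adv. Math. {\bf 409} (2022).

\bibitem[Ko96]{Ko96} J. Koll\'ar, {\em Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[Ko13]{Ko13} J. Koll\'ar, {\em Singularities of the minimal model
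program}, Cambridge Univ. Press, 2013.

\bibitem[Ko14]{Ko14} J. Koll\'ar, {\em Seminormal log centers and deformations of
pairs}, arXiv:1103.0528.

\bibitem[Ko23]{Ko23} J. Koll\'ar, {\em Families of stable 3-folds in positive
characteristic}, \'Epijournal G\'eom. Alg\'ebrique {\bf 7} (2023).

\bibitem[KK10]{KK10} J. Koll\'ar and S. Kov\'acs, {\em Log canonical
singularities are Du Bois}, J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem[KK22]{KK22} J. Koll\'ar and S. Kov\'acs, {\em Du Bois property of log
centers}, arXiv:2209.14480.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem[KW]{KW} J. Koll\'ar and J. Witaszek, {\em Resolution and alteration with
ample exceptional divisor}, arXiv preprint, 2021.

\bibitem[MST+]{MST} L. Ma, K. Schwede, K. Tucker, J. Waldron and J. Witaszek,
{\em An analogue of adjoint ideals and PLT singularities in mixed
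characteristic}, J. Algebraic Geom. {\bf 31} (2022).

\bibitem[PW]{PW} Zs. Patakfalvi and J. Waldron, {\em Singularities of general
fibers and the LMMP}, Amer. J. Math. {\bf 144} (2022).

\bibitem[SGA2]{SGA} A. Grothendieck, {\em Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Ta]{Ta} H. Tanaka, {\em Minimal model program for excellent surfaces},
Ann. Inst. Fourier {\bf 68} (2018).

\bibitem[Tg]{Tg} H. Tango, {\em On the behavior of extensions of vector bundles
under the Frobenius map}, Nagoya Math. J. {\bf 48} (1972).

\bibitem[Tr]{Tr} C. Traverso, {\em Seminormality and Picard group}, Ann. Scuola
Norm. Sup. Pisa {\bf 24} (1970).

\bibitem[XX]{XX} L. Xie and Q. Xue, {\em On the existence of flips for threefolds
in mixed characteristic $(0,5)$}, arXiv:2201.08208.

\end{thebibliography}

\end{document}
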